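\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ney}{\mathcal{R}^{\mathrm{Neyman}}_T}
\newcommand{\Rprob}{\mathcal{R}^{\mathrm{prob}}_T}
\newcommand{\Rpred}{\mathcal{R}^{\mathrm{pred}}_T}
\newcommand{\design}{\textsc{Defensive-OGD}}
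\newcommand{\sftrl}{\textsc{Sigmoid-FTRL}}

\title{Defensive-OGD: The Minimax Rate of Design-Based\\ Adaptive Neyman Allocation for AIPW Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how closely an adaptive experiment can match the variance of the best fixed AIPW design when outcomes and covariates are deterministic.
For $T$ subjects and $d$ bounded covariates, Chen, Ge, Qian and Harshaw showed that the minimax value of this gap, the Neyman Regret, lies between the orders $T^{-1/2}$ and $\sqrt{d/T}$.
We prove that it is of order $T^{-1/2}+(d/T)^{2/3}$.
More generally, we determine the minimax rate up to constant factors as a function of $T$, $d$ and the covariate radius $R$.
It is $T^{-1/2}$ for every $R$ when $d=1$, and its dependence on $R$ changes from polynomial to logarithmic at $R^4=dT$ when $d\ge2$.
The rate is attained by a new design, Defensive-OGD, which knows neither $R$ nor any constant in the assumptions.
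The upper bound needs no condition on the order of arrival and no cap on $R$, while the lower bound holds even when such conditions are imposed.
\end{abstract}

\section{Introduction}

When subjects enter a randomized experiment one at a time, early outcomes can be used to estimate the treatment effect more precisely.
The experimenter may shift assignment toward the noisier arm, and may learn a regression that removes predictable variation.
Adaptive Neyman Allocation asks for a design that does both nearly as well as an oracle who sees all potential outcomes and then fixes one assignment probability and one pair of linear predictors.
The excess normalized variance is called the Neyman Regret.

We work in the design-based framework, so the subjects form an arbitrary fixed sequence and only the assignments are random.
Our starting point is the work of \citet{CGQH}.
Their design, \sftrl, has Neyman Regret $O(R/\sqrt T)$ for the augmented inverse propensity weighted (AIPW) estimator, where $R$ is the largest covariate norm.
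For bounded covariates this is $O(\sqrt{d/T})$.
They also prove a lower bound of order $T^{-1/2}$, which leaves open the roles of $d$ and $R$.
To our knowledge, neither bound has since been improved.

We close this gap. Define
\begin{equation}\label{eq:rate}
\Gamma(T,d,R)=
\begin{cases}
T^{-1/2} & \text{if } d=1,\\[3pt]
\min\Big\{1,\; T^{-1/2}+\big(dR^2/T^2\big)^{1/3}\Big\} & \text{if } d\ge2,\ R^4\le dT,\\[5pt]
\min\Big\{1,\; T^{-1/2}+\sqrt{\frac dT\big(1+\log\frac{R^2}{\sqrt{dT}}\big)}\Big\} & \text{if } d\ge2,\ R^4> dT.
\end{cases}
\end{equation}
The paper makes two contributions.
\begin{itemize}
\item \textbf{Adaptive Design and Analysis}: We introduce \design{} and prove that its Neyman Regret is $O(\Gamma)$ (Theorem~\ref{thm:main}).
We use the moment assumption of \citet{CGQH}, require their covariate regularity for the full sample only, and drop their restriction $R=O(\sqrt T)$.
\item \textbf{Matching Lower Bound}: We prove that every design has Neyman Regret $\Omega(\Gamma)$ for all $d\le T/8$ and $R\ge\sqrt d$ (Theorem~\ref{thm:lower}).
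We also show that \sftrl{} can incur regret of order $\sqrt{d/T}$, so a sharper analysis of that design would not suffice (Proposition~\ref{prop:sigmoid}).
\end{itemize}

For bounded covariates the minimax rate is thus $T^{-1/2}+(d/T)^{2/3}$.
In particular, up to $T^{1/4}$ covariates can be used without slowing convergence.
Outlying covariates are also cheap.
With fixed $d\ge2$ and $R=\sqrt T$, the earlier bound does not tend to zero, whereas the minimax rate is $\sqrt{\log(T)/T}$.

\subsection{Related Work}

Variance-minimizing allocation originates with \citet{Neyman}.
Its design-based regret formulation is due to \citet{Dai}, who treat the Horvitz--Thompson estimator.
\citet{Noarov} obtain faster rates for that estimator when individual outcomes are bounded away from zero, and \citet{Neopane} do so for independent and identically distributed subjects.
\citet{LiZhao} develop design-based inference for AIPW estimators under general adaptive designs.
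From \citet{CGQH} we take the problem formulation, the split into probability and prediction regrets, the sigmoid parametrization, and the use of a single outlier to prove the $T^{-1/2}$ lower bound.

Our predictions are made by defensive forecasting \citep{VTS,PerdomoRecht}, in which a forecast is chosen as a fixed point so that a potential cannot grow.
The principle that low regret follows when residuals are uncorrelated with both the covariates and the forecasts appears in \citet{Vovk06} and \citet{Gopalan}.
For potentials built from martingale inequalities, see \citet{FRS}.
Our potential for $d\ge2$ is the self-normalized one behind the forecaster of \citet{Vovk01} and \citet{AW}, and Lemma~\ref{lem:leverage} is a relative of the elliptical potential lemma \citep{Carpentier}.
For bounded responses, \citet{CQRZ} showed that online regression admits scale-free regret bounds when $d=1$ but not when $d\ge2$.
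The same dichotomy appears in \eqref{eq:rate}, here with unbounded outcomes and partial feedback.

Our probabilities are chosen by online gradient descent (OGD) with restarts, in the spirit of \citet{SM}.
Paying for large importance weights with negative regret is an idea of \citet{Corral}.

\section{Design-Based Adaptive Experiments}

\subsection{Potential Outcomes and Adaptive Designs}

Subject $t\in\{1,\dots,T\}$ has fixed covariates $x_t\in\R^d$ and fixed potential outcomes $y_t=(y_t(1),y_t(0))\in\R^2$.
The estimand is $\tau=\frac1T\sum_t(y_t(1)-y_t(0))$.
In round $t$, a design uses $x_t$ and all earlier observations to choose a probability $p_t\in(0,1)$ and predictors $\beta_t(1),\beta_t(0)\in\R^d$.
It then draws $Z_t\sim\mathrm{Bernoulli}(p_t)$ and observes $Y_t=y_t(Z_t)$.
As in \citet{CGQH}, the design knows $T$.
We write $\E_t$ for expectation given $Z_1,\dots,Z_{t-1}$, and $\pi_t(1)=p_t$, $\pi_t(0)=1-p_t$.
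Unmarked norms are Euclidean and logarithms are natural.

\subsection{Technical Assumptions}

Let $\mathcal E(k)^2=\min_{\beta}\frac1T\sum_t(y_t(k)-\ip{x_t}{\beta})^2$.
The constants below are not available to the design.

\begin{assumption}[Bounded Moments]\label{as:moments}
For both $k\in\{0,1\}$, we have $\mathcal E(k)\ge c_0>0$ and $\frac1T\sum_t y_t(k)^4\le c_1^4$.
\end{assumption}

\begin{assumption}[Full-Sample Covariate Regularity]\label{as:cov}
$\frac1T\sum_{t=1}^T x_tx_t^\top\succeq c_2^{-1}\Id$.
\end{assumption}

Neither assumption involves the order of the subjects.
\citet{CGQH} use Assumption~\ref{as:moments} together with the stronger conditions
\begin{equation}\label{eq:strong}
\frac1t\sum_{s\le t}x_sx_s^\top\succeq c_2^{-1}\Id\ \text{ for all } t\ge\gamma_0\sqrt{dT},
\qquad\qquad \max_t\|x_t\|\le c_3\sqrt T,
\end{equation}
where $\gamma_0<\sqrt{T/d}$.
Taking traces in Assumption~\ref{as:cov} shows that $\max_t\|x_t\|^2\ge d/c_2$.

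\subsection{Adaptive AIPW Estimators}

For $k\in\{0,1\}$, define the predictions, residuals and estimated residuals
\[
m_t(k)=\ip{x_t}{\beta_t(k)},\qquad r_t(k)=y_t(k)-m_t(k),\qquad \hat r_t(k)=\frac{\one[Z_t=k]}{\pi_t(k)}\,r_t(k).
\]
We regard $m_t$, $r_t$ and $\hat r_t$ as vectors in $\R^2$, with the treated coordinate first.
The AIPW estimator is $\hat\tau=\frac1T\sum_t\big(m_t(1)-m_t(0)+\hat r_t(1)-\hat r_t(0)\big)$.
It is unbiased, and
\begin{equation}\label{eq:var}
T^2\Var(\hat\tau)=\E\sum_{t=1}^T\ip{v(p_t)}{r_t}^2,
\qquad v(p)=\Big(\sqrt{\tfrac{1-p}{p}},\sqrt{\tfrac{p}{1-p}}\Big)
\end{equation}
\citep[Propositions 2.1 and 2.2]{CGQH}.

\section{Adaptive Neyman Allocation}

\subsection{The Neyman Regret and Its Lower Bound}

Let $V(p,\beta)$ be the variance of $\hat\tau$ when the same $p$ and $\beta=(\beta(1),\beta(0))$ are used in every round.
Its minimum $V^*$ is attained by the two least squares predictors and $p^*=\mathcal E(1)/(\mathcal E(1)+\mathcal E(0))$ \citep[Proposition 3.1]{CGQH}.
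The \emph{Neyman Regret} is
\[
\Ney=T\Var(\hat\tau)-TV^*.
\]

\begin{theorem}[Lower Bound]\label{thm:lower}
There is an absolute constant $c>0$ with the following property.
Let $1\le d\le T/8$ and $R\ge\sqrt d$.
For every adaptive design, some sequence with $\max_t\|x_t\|\le R$ has
\[
\Ney\ge c\,\Gamma(T,d,R).
\]
The sequence satisfies Assumptions~\ref{as:moments}--\ref{as:cov} and the first condition in \eqref{eq:strong}, with $c_0=1/4$, $c_1=3$, $c_2=48$ and $\gamma_0=1$.
If $R=\sqrt d$, every covariate entry can be taken to be at most $\sqrt2$ in absolute value.
\end{theorem}

For $R\le\sqrt T$, these sequences satisfy all the assumptions of \citet{CGQH}.
The exponent $2/3$ can be understood as follows.
A fourth moment bound allows an initial stretch of $N$ subjects to have noise variance $\sqrt{T/N}$.
Learning $d$ coefficients from them costs about $\min\{N,d\sqrt{T/N}\}$ in squared error, which is largest at $N=T^{1/3}d^{2/3}$.
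The proof is in Appendix~\ref{app:lower}, along with that of the next result.

\begin{proposition}\label{prop:sigmoid}
If $d\le T/1024$, then \sftrl{} has $\Ney\ge\frac1{16}\sqrt{d/T}$ on some sequence satisfying the conditions of Theorem~\ref{thm:lower} with $R=\sqrt d$.
\end{proposition}

\subsection{Decomposition and Technical Challenges}

Fix a comparator $(p,\beta)$.
Throughout the upper bound we write
\begin{gather*}
v=(v_1,v_0)=v(p),\qquad \theta=v_1\beta(1)+v_0\beta(0),\\
\kappa=\frac1{p(1-p)},\qquad B^2=\|\beta(1)\|^2+\|\beta(0)\|^2.
\end{gather*}
Note that $2\le\|v\|^2\le\kappa$ and $\|\theta\|^2\le\kappa B^2$.
Following \citet{CGQH}, define the \emph{probability regret} and the \emph{prediction regret}
\[
\Rprob=\sum_t\Big[\ip{v(p_t)}{r_t}^2-\ip{v}{r_t}^2\Big],
\qquad
\Rpred=\sum_t\Big[\ip{v}{r_t}^2-\big(\ip{v}{y_t}-\ip{x_t}{\theta}\big)^2\Big].
\]
By \eqref{eq:var},
\begin{equation}\label{eq:decomp}
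T^2\big(\Var(\hat\tau)-V(p,\beta)\big)=\E\Rprob+\E\Rpred.
\end{equation}
Two interactions between these terms make the optimal rate hard to reach.
\begin{enumerate}
\item \textbf{Large predictions}: The gradient bound on the probability regret involves $\sum_t\|r_t\|^4$.
A linear predictor can make this of order $R^2T$ even when $\sum_t\|y_t\|^4=O(T)$.
Clipping the two predictions separately may disturb their combination in the unknown direction $v$.
\item \textbf{Extreme probabilities}: The prediction regret grows with the weights $1/\pi_t(k)$.
These cannot be capped by a constant in advance, because $p^*$ is not confined to a known compact subinterval of $(0,1)$.
\end{enumerate}
In our design, each regret bound contains a negative term that pays for the damage done to the other.

\section{The Defensive-OGD Design}

\subsection{Formal Description}

\paragraph{Scale.}
If $d=1$, put $\lambda_t=\sqrt T$.
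If $d\ge2$, put $R_t=\max_{s\le t}\|x_s\|$ and let $\lambda_t$ be the smallest $\lambda\in\{\sqrt T,2\sqrt T,4\sqrt T,\dots\}$ such that
\begin{equation}\label{eq:scale}
\min\big\{T,\ d\log(1+2R_t^2/\lambda)\big\}\le\lambda^2/T.
\end{equation}
The sequence $\lambda_t$ is deterministic and nondecreasing.
Set $\eta_t=\lambda_t/T$, so that $\eta_t\lambda_t\ge1$.
A \emph{phase} is a maximal interval of rounds with the same $\lambda_t$.

\paragraph{Probabilities.}
We parametrize the odds of treatment as $p/(1-p)=h(u)$, where $h(u)=1+u$ for $u\ge0$ and $h(u)=1/(1-u)$ for $u<0$.
This is a rescaling of the algebraic sigmoid of \citet{CGQH}.
The function $h$ is convex and differentiable, with $0<h'\le1$ and $h(-u)=1/h(u)$.
The design keeps a \emph{level} $K$ and restarts at level $2K$ when $u$ leaves $[-K/2,K/2]$.
The restarts divide each phase into \emph{epochs}.

\paragraph{Predictions.}
In the following definitions, $\lambda,\eta,K$ are the current parameters, and sums run over the rounds $s<t$ of the current epoch.
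For $d\ge2$, we append the prediction to the covariates, writing $\xi_s=(x_s,m_s)\in\R^{d+2}$, and set
\[
A=\lambda\Id+\sum_s\xi_s\xi_s^\top,\qquad S=\sum_s\xi_s\hat r_s^\top,\qquad \Phi_t=\tr(S^\top A^{-1}S).
\]
For a candidate prediction $m\in\R^2$ and $\xi=(x_t,m)$, define
\[
\Theta_t(m)=2S^\top(A+\xi\xi^\top)^{-1}\xi.
\]
For $d=1$, we normalize by the $\ell_4$ norm of the covariates.
With $\alpha=\eta/(200K^3)$ and the convention $0/0=0$, set
\[
N=\sum_sx_s^4,\qquad \zeta=\frac{\sum_sx_s\hat r_s}{N^{1/4}},\qquad H=\sum_s\hat r_sm_s^\top,\qquad \Phi_t=\alpha\big(\|\zeta\|^4+\|H\|_F^2\big),
\]
and define
\[
\Theta_t(m)=\alpha\big(4\chi\|z\|^2z+2Hm\big),\qquad\text{where}\quad \chi=\frac{x_t}{(N+x_t^4)^{1/4}},\quad z=(1-\chi^4)^{1/4}\zeta.
\]
In both cases $\Phi_t$ is a potential, and $\Theta_t(m_t)$ is the coefficient of $\hat r_t$ in its increment.
The prediction $m_t$ solves
\begin{equation}\label{eq:fixed}
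\Theta_t(m)=4\eta_t\|m\|^2m.
\end{equation}

\begin{algorithm}[t]
\caption{\design}\label{alg}
\For{$t=1,\dots,T$}{
Observe $x_t$ and compute $\lambda_t$ and $\eta_t$.\\
\uIf{$t=1$ or $\lambda_t>\lambda_{t-1}$}{begin a new epoch with $K\leftarrow4$ and $u\leftarrow0$.}
\ElseIf{$|u|>K/2$}{begin a new epoch with $K\leftarrow2K$ and $u\leftarrow0$.}
Set $K_t=K$, $u_t=u$ and $p_t=h(u_t)/(1+h(u_t))$.\\
If $x_t=0$, set $m_t=0$ and $\beta_t(k)=0$. Otherwise let $m_t$ be any solution of \eqref{eq:fixed}, and set $\beta_t(k)=m_t(k)\,x_t/\|x_t\|^2$.\\
Draw $Z_t\sim\mathrm{Bernoulli}(p_t)$, observe $Y_t$ and form $\hat r_t$.\\
Set $g_t=h'(u_t)(1-p_t)\,\hat r_t(0)^2-h'(-u_t)\,p_t\,\hat r_t(1)^2$.\\
Update $u\leftarrow u_t-g_t/(\lambda_tK_t^2)$.
}
\end{algorithm}

The design is stated in Algorithm~\ref{alg}.
By the Sherman--Morrison formula, \eqref{eq:fixed} reduces to two polynomial equations of degree at most five in two unknowns, whose coefficients can be computed in $O(d^2)$ operations per round.

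\begin{lemma}\label{lem:basic}
In every round, equation \eqref{eq:fixed} has a solution, and $m=0$ is a solution if $x_t=0$.
Moreover, $1/\pi_t(k)\le K_t$ for both $k$, and $\lambda_T\le4T\,\Gamma(T,d,R)$ whenever $R\ge\max_t\|x_t\|$.
\end{lemma}

\subsection{Neyman Regret Guarantee}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every sequence with $\max_t\|x_t\|\le R$ and every comparator $(p,\beta)$, \design{} satisfies
\begin{equation}\label{eq:oracle}
T\Var(\hat\tau)-TV(p,\beta)\le C\kappa^4\Big(1+B^4+\frac1T\sum_t\|y_t\|^4\Big)\,\Gamma(T,d,R).
\end{equation}
Consequently, under Assumptions~\ref{as:moments}--\ref{as:cov} and with another absolute constant $C'$,
\[
\Ney\le C'(c_1/c_0)^4\big(1+c_1^4+c_1^4c_2^2\big)\,\Gamma(T,d,R).
\]
If $d=1$, the terms $B^4$ and $c_1^4c_2^2$ may be omitted, and Assumption~\ref{as:cov} is not needed.
\end{theorem}

We always have $\Gamma=O\big(T^{-1/2}+(dR^2/T^2)^{1/3}\big)$.
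Under our assumptions $d\le T$ and $d\le c_2R^2$, so this is $O(R/\sqrt T)$.
Theorem~\ref{thm:main} therefore recovers the rate in Theorem~4.1 of \citet{CGQH}.
Combining it with Theorem~\ref{thm:lower} gives the following.

\begin{corollary}[Minimax Rate]
Fix $c_0\le1/4$, $c_1\ge3$ and $c_2\ge48$, and let $1\le d\le T/8$ and $R\ge\sqrt d$.
The minimax Neyman Regret over sequences of radius at most $R$ satisfying Assumptions~\ref{as:moments}--\ref{as:cov} is of order $\Gamma(T,d,R)$.
Over such sequences with covariate entries in $[-\sqrt2,\sqrt2]$, it is of order $T^{-1/2}+(d/T)^{2/3}$.
\end{corollary}

The next two subsections state the ingredients of Theorem~\ref{thm:main}.
Complete proofs appear in Appendix~\ref{app:upper}.
In a sum over phases, $\lambda$ denotes the scale of the phase and $\bar K$ the level of its last epoch.

\subsection{Probability Regret}

If gradient descent starts at zero and ends far beyond the comparator, then it has outperformed the comparator on the linearized losses.
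Restarting at that moment keeps the gain.

\begin{proposition}\label{prop:prob}
The probability regret satisfies
\[
\E\Rprob\le\E\bigg[\frac18\sum_t\eta_t\|r_t\|^4+\sum_{\mathrm{phases}}\lambda\Big(1+\frac43\kappa^2\bar K^2-\frac{\bar K^4}{256}\Big)\bigg].
\]
\end{proposition}

The term $-\bar K^4/256$ will absorb the cost of importance weighting, which is only cubic in $\bar K$.

\subsection{Prediction Regret}

Let $\Phi_t^+$ be the potential after round $t$ is added to the sums, and let $\Phi_I$ be this value at the last round of an epoch $I$.
For $d\ge2$, let $\ell_t=\xi_t^\top(A+\xi_t\xi_t^\top)^{-1}\xi_t\in[0,1)$ be the leverage of round $t$.
Define
\[
q_t=\frac{3K_t^2\ell_t^2}{2\eta_t}\quad\text{if } d\ge2,\qquad\qquad q_t=\frac{\eta_t}2\|m_t\|^4\quad\text{if } d=1.
\]
The cubic right side of \eqref{eq:fixed} produces negative fourth powers in the increment of the potential.

\begin{lemma}\label{lem:step}
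$\E_t[\Phi_t^+-\Phi_t]\le\eta_t\big(\|y_t\|^4-\|m_t\|^4-\frac16\|r_t\|^4\big)+q_t$.
\end{lemma}

The sum of the leverages usually grows like $d\log T$.
We need only the sum of their squares, which has a bound that does not depend on the number of rounds.

\begin{lemma}\label{lem:leverage}
Let $A_0\succ0$ and $D\succeq0$.
For arbitrary vectors $\xi_t$, put $A_t=A_{t-1}+\xi_t\xi_t^\top$ and $\ell_t=\xi_t^\top A_t^{-1}\xi_t$.
Then
\[
\sum_{t\,:\,\xi_t\xi_t^\top\preceq D}\ell_t^2\le\log\det(\Id+A_0^{-1}D).
\]
\end{lemma}

Because the potential tracks the correlation of the residuals with the predictions themselves, it controls the regret in all directions $v$ at once.

\begin{lemma}\label{lem:epoch}
Let $\delta_t=\ip{x_t}{\theta}-\ip{v}{m_t}$.
For every realization and every epoch $I$ with parameters $\lambda,\eta,K$,
\[
\sum_{t\in I}\big(2\delta_t\ip{v}{\hat r_t}-\delta_t^2\big)
\le\|v\|^2\Big(\Phi_I+\sum_{t\in I}\big(\eta\|m_t\|^4-q_t\big)+401\lambda K^3\Big)+\lambda\|\theta\|^2.
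\]
The last term may be omitted if $d=1$.
\end{lemma}

\begin{proposition}\label{prop:pred}
The prediction regret satisfies
\[
\E\Rpred\le\E\bigg[\kappa\sum_t\eta_t\|y_t\|^4-\frac13\sum_t\eta_t\|r_t\|^4+\sum_{\mathrm{phases}}\lambda\big(460\kappa\bar K^3+\kappa B^2\bar K\big)\bigg].
\]
The term containing $B$ may be omitted if $d=1$.
\end{proposition}

When Propositions~\ref{prop:prob} and~\ref{prop:pred} are added, the fourth powers of the residuals have a negative coefficient, and each phase contributes a constant times its scale.
This yields Theorem~\ref{thm:main}.

\section{Conclusion}

We have determined the minimax Neyman Regret of design-based AIPW estimation in terms of the sample size, the dimension and the covariate radius.
Our results concern rates of variance only.
The constants are large and have not been optimized.
We also do not prove a central limit theorem for \design, so the Wald intervals that \citet{CGQH} justify for \sftrl{} are not yet available for it.
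Obtaining such intervals together with the optimal rate is a natural next step, as is finding the minimax rate when the lower bound $c_0$ is removed.

\appendix

\section{Neyman Regret Lower Bound}\label{app:lower}

In both appendices we use the notation
\[
a=\frac{R^2}{\sqrt{dT}},\qquad
\omega(a)=\begin{cases}a^{1/3}&\text{if } a\le1,\\ \sqrt{1+\log a}&\text{if } a>1.\end{cases}
\]
For $d\ge2$, definition \eqref{eq:rate} then reads $T\Gamma=\min\{T,\sqrt T+\sqrt{dT}\,\omega(a)\}$.

\subsection{A Common Template}

We construct three distributions over sequences.
Each has hidden parameters $b\in[-1,1]^d$ and $U=(U_1,U_0)\in\{1,2\}^2$, and we put $\beta^\circ=b/\sqrt d$.
A sequence begins with a \emph{prefix} of at most $T/2$ rounds and continues with \emph{filler blocks}, cut off at round $T$.

A filler block consists of two consecutive rounds with $x_t=\sqrt d\,\e_i$ for each $i=1,\dots,d$.
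The outcomes are
\[
y_t=b_i\one+\varsigma_tU,\qquad \one=(1,1).
\]
Here $\varsigma_t$ is a fresh uniform sign in the first round of the pair and is zero in the second.

The design's randomization is independent of the sequence.
By the \emph{past} at round $t$ we mean that randomization together with $x_1,\dots,x_t$ and $y_1,\dots,y_{t-1}$.
The pair $(p_t,m_t)$ is a function of the past.
We compare the design with $p^\circ=U_1/(U_1+U_0)$ and the predictor $\beta^\circ$ in both arms.
Define
\[
\Delta_t=\E\ip{v(p_t)}{y_t-m_t}^2-\E\big\langle v(p^\circ),\,y_t-\ip{x_t}{\beta^\circ}\one\big\rangle^2,
\]
where expectations now include the draw of the sequence.
Since $V^*$ is at most the variance of this comparator, \eqref{eq:var} shows that some sequence in the support has
\begin{equation}\label{eq:avg}
T\,\Ney\ge\sum_t\Delta_t.
\end{equation}

We record two facts.
First, $\Delta_t\ge0$ in filler rounds.
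Indeed, condition on $b$, $U$ and the past.
The design's expected loss is at least $\varsigma_t^2\ip{v(p_t)}{U}^2\ge4\varsigma_t^2U_1U_0$, by the AM--GM inequality, and the right side is the comparator's loss.

Second, suppose $U=\one$ and $y_t=y\one$ for a scalar $y$.
With $\mu_t=(1-p_t)m_t(1)+p_tm_t(0)$, the design's loss is $(y-\mu_t)^2/(p_t(1-p_t))\ge4(y-\mu_t)^2$.
Hence
\begin{equation}\label{eq:reg}
\Delta_t\ge4\E(y-\mu_t)^2-4\E\big(y-\ip{x_t}{\beta^\circ}\big)^2.
\end{equation}
If $y$ has mean $\ip{x_t}{\beta^\circ}$ given $b$ and the past, the right side equals $4\E(\mu_t-\ip{x_t}{\beta^\circ})^2$.

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{Construction 1: an unknown allocation.}
Use no prefix, take $b=0$, and draw $U$ uniformly from $\{(1,2),(2,1)\}$.
Multiply $\varsigma_1$ by $T^{1/4}$.
The first decision is independent of $(U,\varsigma_1)$.
Writing $w=v(p_1)$, the design's expected loss in round one is therefore at least
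\[
\sqrt T\,\E\ip{w}{U}^2=\sqrt T\,\E\big[\tfrac52\|w\|^2+4\big]\ge9\sqrt T.
\]
The comparator's loss is $8\sqrt T$, so $\sum_t\Delta_t\ge\sqrt T$.

\paragraph{Construction 2: a noisy prefix.}
Take $U=\one$ and draw $b$ uniformly from $\{\pm1\}^d$.
Set
\[
n=\lceil a^{-2/3}\rceil,\qquad \sigma=\big(T/(dn)\big)^{1/4},\qquad \varepsilon=1/(2\sqrt n).
\]
The prefix has $n$ blocks of $d$ rounds.
In the $i$th round of a block, $x_t=\sigma\varepsilon\sqrt d\,\e_i$ and $y_t=y\one$.
Given $b$, the value $y\in\{\pm\sigma\}$ is drawn independently with mean $\sigma\varepsilon b_i=\ip{x_t}{\beta^\circ}$.

Since $a\ge\sqrt{d/T}$, the prefix has length $dn\le d+T(d/T)^{2/3}\le T/2$.
Its covariates satisfy $\|x_t\|^2=\sqrt{dT}/(4n^{3/2})\le R^2$.
They also satisfy $\|x_t\|^2\ge d/12$.
For $a\le1$ this follows from $n\le2a^{-2/3}$ and $R^2\ge d$, and for $a>1$ it follows from $n=1$.

In a prefix round for coordinate $i$, the past depends on $b_i$ only through at most $n$ draws.
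The two possible laws of one draw have Hellinger affinity $\sqrt{1-\varepsilon^2}$.
Thus the total variation distance between the two laws of those draws is at most $\sqrt{1-(1-\varepsilon^2)^n}\le\varepsilon\sqrt n=1/2$.
This distance equals $\E|\bar b|$, where $\bar b=\E[b_i\mid\text{past}]$.
By \eqref{eq:reg},
\[
\Delta_t\ge4\sigma^2\varepsilon^2(1-\E\bar b^2)\ge4\sigma^2\varepsilon^2(1-\E|\bar b|)\ge\frac{\sigma^2}{2n}.
\]
Summing over the prefix gives
\[
\sum_t\Delta_t\ge\tfrac12\sqrt{dT/n}\ge\tfrac13\sqrt{dT}\,\min\{1,a^{1/3}\}.
\]

\paragraph{Construction 3: binary search, for $d\ge2$ and $a\ge8$.}
Take $U=\one$ and set
\[
d'=\lfloor d/2\rfloor,\qquad L=\min\big\{\lfloor\log_4(a/2)\rfloor,\lfloor T/(2d)\rfloor\big\}\ge1,\qquad \sigma=\big(T/(dL)\big)^{1/4}\ge1.
\]
Draw independent uniform signs $\epsilon_{ij}$ for $i\le d'$ and $j\le L$.
For $i\le d'$, put $b_{ij}=\sum_{l<j}2^{-l}\epsilon_{il}$ and $b_i=\sum_{l\le L}2^{-l}\epsilon_{il}$.
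For $i>d'$, put $b_i=1$.
The prefix has $L$ blocks of $d$ rounds, and the $i$th round of block $j$ is
\[
(x_t,y_t)=
\begin{cases}
\big(2^j\sigma\sqrt d\,(\e_i-b_{ij}\e_{i+d'}),\ \sigma\epsilon_{ij}\one\big)&\text{if } i\le d',\\[2pt]
\big(\sqrt d\,\e_i,\ \one\big)&\text{if } i>d'.
\end{cases}
\]
Every prefix covariate has $\|x_t\|^2\le2\cdot4^Ld\sigma^2\le a\sqrt{dT}=R^2$.

For $i>d'$, the comparator has zero loss, so $\Delta_t\ge0$.
For $i\le d'$, the sign $\epsilon_{ij}$ is independent of the past, while
\[
\ip{x_t}{\beta^\circ}=\sigma\epsilon_{ij}+\sigma\sum_{j<l\le L}2^{j-l}\epsilon_{il}.
\]
Inequality \eqref{eq:reg} then gives $\Delta_t\ge4\sigma^2-\frac43\sigma^2$.
Since $d'\ge d/3$, we obtain
\[
\sum_t\Delta_t\ge\tfrac89\sqrt{dTL}\ge c'\min\big\{T,\sqrt{dT}\,\omega(a)\big\}
\]
for an absolute constant $c'>0$.

\paragraph{Verifying the assumptions.}
In each construction the filler contains at least $\lfloor T/4\rfloor\ge T/8$ complete pairs.
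The two rounds of a pair have the same covariates, and their outcomes differ by at least one in each arm.
Each pair therefore contributes at least $1/2$ to any residual sum of squares, so $\mathcal E(k)\ge1/4$.

Filler outcomes are at most $2$ in absolute value, apart from the first round of Construction~1, where they are at most $2T^{1/4}$.
A prefix contributes at most $T$ to $\sum_ty_t(k)^4$.
Hence this sum is at most $32T\le3^4T$.

Every complete block has length at most $2d$ and Gram matrix at least $(d/12)\Id$.
This is immediate for the filler and for Construction~2.
For block $j$ of Construction~3 and any $w\in\R^d$, the inequality $(s-s')^2\ge s^2/3-s'^2/2$ gives
\[
\sum_{t\in\text{block}}\ip{x_t}{w}^2\ge d\Big(\sum_{i\le d'}(w_i-b_{ij}w_{i+d'})^2+\sum_{i>d'}w_i^2\Big)\ge\frac d3\|w\|^2.
\]
For $t\ge\sqrt{dT}\ge2d$, the first $t$ rounds contain at least $\lfloor t/(2d)\rfloor\ge t/(4d)$ complete blocks.
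Thus $\sum_{s\le t}x_sx_s^\top\succeq(t/48)\Id$.

\paragraph{Combining the bounds.}
By \eqref{eq:avg}, Construction~1 proves the theorem for $d=1$.
For $d\ge2$, take the better of Constructions 1 and 2 if $a<8$, noting that $\omega(a)\le2\min\{1,a^{1/3}\}$ in that range.
If $a\ge8$, take the better of Constructions 1 and 3.

Finally, if $R=\sqrt d$ then $a<8$, and all covariates are multiples of basis vectors.
The argument is unchanged when every $x_t$ and $\beta^\circ$ are multiplied by one orthogonal matrix.
We use the Hartley matrix, whose entries $d^{-1/2}\big(\cos\frac{2\pi jk}d+\sin\frac{2\pi jk}d\big)$ are at most $\sqrt{2/d}$ in absolute value.
The covariate entries are then at most $\sqrt2$ in absolute value. \qed

\subsection{Proof of Proposition~\ref{prop:sigmoid}}

Use only filler blocks, with $b=(1,\dots,1)$ and $U=\one$.
The assumptions hold as above.
On these sequences, \sftrl{} takes $\beta_t(k)$ to be the ridge regression of $Y_s\one[Z_s=k]/\pi_s(k)$ on $x_s$ over $s<t$, with penalty $\lambda\|\beta\|^2$ and $\lambda=\sqrt{dT}$.

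At most $t/d+1$ earlier rounds share the covariate $x_t$, and all other earlier covariates are orthogonal to it.
Each weighted outcome has expected absolute value at most $2$.
Therefore $\E|m_t(k)|\le(d/\lambda)\cdot2(t/d+1)$, and so $\E|\mu_t|\le4(t+d)/\lambda$.
If $t+d\le\lambda/8$, then \eqref{eq:reg} gives $\Delta_t\ge4\E(\mu_t-1)^2\ge1$.
There are at least $\lambda/8-2d\ge\lambda/16$ such rounds, and \eqref{eq:avg} completes the proof. \qed

\section{Neyman Regret Upper Bound}\label{app:upper}

For a fixed sequence, every random variable is a function of $(Z_1,\dots,Z_T)$, so all expectations are finite sums.
The quantities $K_t,u_t,m_t,r_t,\ell_t,q_t,\delta_t$ and $\Phi_t$ are determined by $Z_1,\dots,Z_{t-1}$.

\subsection{Preliminary Results}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
The map $m\mapsto4\eta_t\|m\|^2m$ is a homeomorphism of $\R^2$.
Its inverse $F$ satisfies $\|F(w)\|=(\|w\|/4\eta_t)^{1/3}$.
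The map $\Theta_t$ is continuous.
It is affine if $d=1$, and it is bounded by $2\sqrt{\Phi_t}$ if $d\ge2$, by Cauchy--Schwarz.
Hence $F\circ\Theta_t$ maps a sufficiently large closed ball into itself, and Brouwer's theorem gives a solution of \eqref{eq:fixed}.
If $x_t=0$, then $\Theta_t(0)=0$.

The restart rule ensures $|u_t|\le K_t/2$.
Since $K_t\ge4$, we get $1/\pi_t(k)\le2+|u_t|\le K_t$.

The bound on $\lambda_T$ is immediate for $d=1$, so let $d\ge2$.
If \eqref{eq:scale} holds for some $\lambda'>0$, it holds for all larger values, and thus $\lambda_T\le\max\{\sqrt T,2\lambda'\}$.
It holds for $\lambda'=T$.
It also holds for $\lambda'=2\sqrt{dT}\,\omega(a)$, because $\log(1+a/\omega(a))\le\omega(a)^2$ in both cases of the definition of $\omega$.
Hence $\lambda_T\le4T\Gamma$.
\end{proof}

Only one coordinate of $\hat r_t$ is nonzero, so Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:ipw}
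\E_t\hat r_t=r_t,\qquad \E_t\|\hat r_t\|^2\le K_t\|r_t\|^2,\qquad \E_t\|\hat r_t\|^4\le K_t^3\|r_t\|^4.
\end{equation}

\subsection{Probability Regret}

\begin{proof}[Proof of Proposition~\ref{prop:prob}]
Define $u^\circ$ by $h(u^\circ)=p/(1-p)$, so that $|u^\circ|\le\kappa$.
Let $f_t(u)=h(-u)r_t(1)^2+h(u)r_t(0)^2$.
The cross terms $2r_t(1)r_t(0)$ cancel in the probability regret, which leaves $\Rprob=\sum_t(f_t(u_t)-f_t(u^\circ))$.

The function $f_t$ is convex.
Moreover, $\E_tg_t=f_t'(u_t)$ and $\E_tg_t^2\le K_t\|r_t\|^4$.
Therefore $\E\Rprob\le\E\sum_tg_t(u_t-u^\circ)$.
Writing $u_t^+=u_t-g_t/(\lambda_tK_t^2)$, we have the identity
\begin{equation}\label{eq:ogd}
g_t(u_t-u^\circ)=\frac{\lambda_tK_t^2}2\Big[(u_t-u^\circ)^2-(u_t^+-u^\circ)^2\Big]+\frac{g_t^2}{2\lambda_tK_t^2}.
\end{equation}
The last term has conditional mean at most $\|r_t\|^4/(2\lambda_tK_t)\le\eta_t\|r_t\|^4/8$.

We bound the remaining terms for each realization.
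Consider an epoch with parameters $\lambda,K$ and final iterate $u^+$.
It starts at $u=0$, so the first terms in \eqref{eq:ogd} telescope to
\[
\frac{\lambda K^2}2\big(2u^+u^\circ-(u^+)^2\big)\le\lambda K^2\kappa^2-\frac{\lambda K^2}4(u^+)^2.
\]
The levels in a phase are $4,8,\dots,\bar K$, and their squares sum to at most $\frac43\bar K^2$.
If $\bar K>4$, the epoch of level $\bar K/2$ ended with $|u^+|>\bar K/4$, so its negative term is at most $-\lambda\bar K^4/256$.
If $\bar K=4$, then $1-\bar K^4/256=0$.
In either case the phase contributes at most $\lambda(1+\frac43\kappa^2\bar K^2-\bar K^4/256)$.
\end{proof}

\subsection{Prediction Regret}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We drop the index $t$ and write $\Theta=\Theta_t(m_t)$.
Let $\iota=\ip mr$.
Expanding $\|y\|^4=\|m+r\|^4$ gives
\[
\|y\|^4-\|m\|^4-4\|m\|^2\iota=2\|m\|^2\|r\|^2+(2\iota+\|r\|^2)^2\ge2\iota^2+(2\iota+\|r\|^2)^2\ge\tfrac13\|r\|^4,
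\]
where the last step minimizes over $\iota$.
By \eqref{eq:fixed} and \eqref{eq:ipw},
\begin{equation}\label{eq:linear}
\E_t\ip\Theta{\hat r}=4\eta\|m\|^2\iota\le\eta\big(\|y\|^4-\|m\|^4-\tfrac13\|r\|^4\big).
\end{equation}
It remains to show that $\E_t[\Phi^+-\Phi-\ip\Theta{\hat r}]\le\frac\eta6\|r\|^4+q$.

\emph{Case $d\ge2$.}
Put $A_+=A+\xi\xi^\top\succeq A$.
Expanding the potential at $S+\xi\hat r^\top$ gives
\[
\Phi^+=\tr(S^\top A_+^{-1}S)+\ip\Theta{\hat r}+\ell\|\hat r\|^2\le\Phi+\ip\Theta{\hat r}+\ell\|\hat r\|^2.
\]
By \eqref{eq:ipw} and AM--GM, the last term has conditional mean at most
\[
K\ell\|r\|^2\le\frac\eta6\|r\|^4+\frac{3K^2\ell^2}{2\eta}=\frac\eta6\|r\|^4+q.
\]

\emph{Case $d=1$.}
The updated statistics are $\zeta^+=z+\chi\hat r$ and $H^+=H+\hat rm^\top$, where $|\chi|\le1$.
We have
\begin{align*}
\|\zeta^+\|^4
&=\|z\|^4+4\chi\|z\|^2\ip z{\hat r}+2\chi^2\|z\|^2\|\hat r\|^2+\big(2\chi\ip z{\hat r}+\chi^2\|\hat r\|^2\big)^2\\
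&\le\|z\|^4+4\chi\|z\|^2\ip z{\hat r}+10\chi^2\|z\|^2\|\hat r\|^2+2\|\hat r\|^4\\
&\le(1+\chi^4)\|z\|^4+4\chi\|z\|^2\ip z{\hat r}+27\|\hat r\|^4.
\end{align*}
Here $(1+\chi^4)\|z\|^4=(1-\chi^8)\|\zeta\|^4\le\|\zeta\|^4$.
Also,
\[
\|H^+\|_F^2=\|H\|_F^2+2\ip{Hm}{\hat r}+\|m\|^2\|\hat r\|^2.
\]
Using \eqref{eq:ipw} and $\alpha=\eta/(200K^3)$, we conclude that
\[
\E_t[\Phi^+-\Phi-\ip\Theta{\hat r}]\le\alpha\big(27K^3\|r\|^4+K\|m\|^2\|r\|^2\big)\le\frac{28\eta}{200}\|r\|^4+\frac\eta{200}\|m\|^4.
\]
This is at most $\frac\eta6\|r\|^4+q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leverage}]
Let $G_t=\log\det(A_t+D)-\log\det A_t\ge0$.
Put $\nu=\xi_t^\top A_{t-1}^{-1}\xi_t$ and $\nu'=\xi_t^\top(A_{t-1}+D)^{-1}\xi_t\le\nu$.
The matrix determinant lemma gives
\[
G_{t-1}-G_t=\log(1+\nu)-\log(1+\nu')\ge0,
\]
and the Sherman--Morrison formula gives $1+\nu=1/(1-\ell_t)$.
If $\xi_t\xi_t^\top\preceq D$, then $A_{t-1}+D\succeq A_t$, so $\nu'\le\ell_t$.
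For such $t$,
\[
G_{t-1}-G_t\ge-\log(1-\ell_t)-\log(1+\ell_t)=-\log(1-\ell_t^2)\ge\ell_t^2.
\]
Summing over $t$ bounds the left side of the claim by $G_0=\log\det(\Id+A_0^{-1}D)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:epoch}]
All sums and statistics below are taken over the whole epoch $I$.
Let $Q$ be the left side of the claim, and let $W=\sum_t\|m_t\|^4$.

\emph{Case $d\ge2$.}
With $w=(\theta,-v)\in\R^{d+2}$, we have $\delta_t=\ip{\xi_t}w$.
Completing the square gives
\begin{equation}\label{eq:square}
Q=2w^\top Sv-w^\top Aw+\lambda\|w\|^2\le v^\top S^\top A^{-1}Sv+\lambda\|w\|^2\le\|v\|^2(\Phi_I+\lambda)+\lambda\|\theta\|^2.
\end{equation}
We next bound $\sum_tq_t$.
Let $R_I$ be the value of $R_t$ in the last round of $I$, and set
\[
M^2=2K/\eta,\qquad D=2\operatorname{diag}(R_I^2\,\Id_d,\ M^2\,\Id_2).
\]
If $\|m_t\|\le M$, then $\xi_t\xi_t^\top\preceq D$.
There are at most $W/M^4$ other rounds, and each has $\ell_t\le1$.
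By Lemma~\ref{lem:leverage} and the trivial bound $\sum_t\ell_t^2\le T$,
\begin{align*}
\sum_t\ell_t^2
&\le\min\big\{T,\ d\log(1+2R_I^2/\lambda)\big\}+2\log(1+2M^2/\lambda)+W/M^4\\
&\le\eta\lambda+2K+W/M^4.
\end{align*}
The second line uses \eqref{eq:scale}, the bound $2M^2/\lambda\le4K$, and $\log(1+4K)\le K$ for $K\ge4$.
Since $1/\eta\le\lambda$, it follows that
\[
\sum_tq_t\le\tfrac32K^2\lambda+3K^3\lambda+\tfrac38\eta W\le4\lambda K^3+\eta W.
\]
Thus $\lambda\le\eta W-\sum_tq_t+401\lambda K^3$, and the claim follows from \eqref{eq:square}.

\emph{Case $d=1$.}
Let $J=(\sum_t\delta_t^2)^{1/2}$.
Then
\[
Q=2\theta N^{1/4}\ip v\zeta-2v^\top Hv-J^2.
\]
The quantity $|\theta|N^{1/4}$ is the $\ell_4$ norm of the sequence $x_t\theta=\delta_t+\ip v{m_t}$.
Because the $\ell_4$ norm is at most the $\ell_2$ norm, Minkowski's inequality gives $|\theta|N^{1/4}\le J+\|v\|W^{1/4}$.
Hence
\begin{align*}
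Q&\le\big(2\|v\|\|\zeta\|J-J^2\big)+2\|v\|^2\|\zeta\|W^{1/4}+2\|v\|^2\|H\|_F\\
&\le\|v\|^2\big(2\|\zeta\|^2+W^{1/2}+2\|H\|_F\big)\\
&\le\|v\|^2\Big(\Phi_I+\frac2\alpha+\frac\eta2W+\frac1{2\eta}\Big),
\end{align*}
where the last two steps use AM--GM.
Finally, $\frac\eta2W=\sum_t(\eta\|m_t\|^4-q_t)$ and $2/\alpha+1/(2\eta)\le401\lambda K^3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pred}]
Since $\ip v{y_t}-\ip{x_t}\theta=\ip v{r_t}-\delta_t$, the first identity in \eqref{eq:ipw} gives
\[
\E\Rpred=\E\sum_t\big(2\delta_t\ip v{r_t}-\delta_t^2\big)=\E\sum_t\big(2\delta_t\ip v{\hat r_t}-\delta_t^2\big).
\]
For each realization, split the last sum into epochs and apply Lemma~\ref{lem:epoch}.
The potential is zero at the start of an epoch, so $\sum_I\Phi_I=\sum_t(\Phi_t^+-\Phi_t)$.
We bound the expectation of this sum by Lemma~\ref{lem:step}.
The terms $q_t$ and $\eta_t\|m_t\|^4$ cancel, leaving
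\[
\E\Rpred\le\E\bigg[\|v\|^2\sum_t\eta_t\Big(\|y_t\|^4-\frac16\|r_t\|^4\Big)+\sum_{\mathrm{epochs}}\lambda\big(401\|v\|^2K^3+\|\theta\|^2\big)\bigg].
\]
A phase has at most $\bar K$ epochs, and the cubes of their levels sum to at most $\frac87\bar K^3$.
The result follows from $2\le\|v\|^2\le\kappa$ and $\|\theta\|^2\le\kappa B^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Substitute Propositions~\ref{prop:prob} and~\ref{prop:pred} into \eqref{eq:decomp}.
The coefficient of $\eta_t\|r_t\|^4$ is $\frac18-\frac13<0$, so these terms can be dropped.
Using $\kappa B^2\bar K\le\kappa^2B^4+\bar K^2$ and writing $\bar K=\kappa s$, each phase contributes at most
\[
\lambda\Big[\kappa^2B^4+\kappa^4\Big(1+\frac73s^2+460s^3-\frac{s^4}{256}\Big)\Big]\le C_1\lambda\kappa^4(1+B^4).
\]
Here $C_1$ is an absolute constant, because the polynomial in $s$ is bounded above.

The scales of the phases sum to at most $2\lambda_T$, and $\eta_t\le\lambda_T/T$.
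Therefore
\[
T^2\big(\Var(\hat\tau)-V(p,\beta)\big)\le\lambda_T\Big(\frac\kappa T\sum_t\|y_t\|^4+2C_1\kappa^4(1+B^4)\Big).
\]
Dividing by $T$ and using $\lambda_T\le4T\Gamma$ proves \eqref{eq:oracle}.
If $d=1$, no term containing $B$ is present.

Now take $p=p^*$ and the least squares predictors as the comparator.
Assumption~\ref{as:moments} gives $c_0\le\mathcal E(k)\le c_1$, and hence
\[
\kappa=2+\frac{\mathcal E(1)}{\mathcal E(0)}+\frac{\mathcal E(0)}{\mathcal E(1)}\le\frac{4c_1}{c_0},
\qquad
\frac1T\sum_t\|y_t\|^4\le4c_1^4.
\]
Least squares is an orthogonal projection, so Assumption~\ref{as:cov} gives
\[
\|\beta(k)\|^2\le\frac{c_2}T\sum_t\ip{x_t}{\beta(k)}^2\le\frac{c_2}T\sum_ty_t(k)^2\le c_2c_1^2.
\]
Inserting these bounds into \eqref{eq:oracle} proves the bound on $\Ney$. \qed

\end{document}
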